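\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage{hyperref,cleveref}
\setcitestyle{round}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\CL}{CL}
\newcommand{\E}{\mathbb{E}}
\newcommand{\feas}{\mathcal{F}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\title{Obviously Strategyproof Allocation on a Budget\\
(or the Subsidy Needed to Beat Clock Auctions)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Binary allocation is the problem of serving a feasible subset of $n$ agents who have private values for service. Under a general downward-closed constraint, individually rational and obviously strategyproof mechanisms that never pay an agent approximate the optimal welfare within $\Theta(\log n/\log\log n)$. Unlimited payments to agents improve the ratio to $\Theta(\log\log n/\log\log\log n)$. These results leave open what a designer with a budget can achieve, in particular one who must break even.

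We determine the optimal ratio for every budget. With a deficit of at most $\sigma$ times the optimal welfare, it is $\Theta(\log m/\log\log m)$, where $m=n/(1+\sigma)+\log n$. The upper bound is prior-free and meets the budget on every run. The lower bound holds for known IID priors and a budget that binds only in expectation. Thus any asymptotic improvement on clock auctions requires a deficit of $n^{1-o(1)}$ times the optimal welfare. We also show that clock auctions maximize revenue among all individually rational, obviously strategyproof mechanisms, for any independent priors with finite support.
\end{abstract}

\section{Introduction}

A mechanism is obviously strategyproof (OSP) if, whenever an agent acts, the worst outcome of acting truthfully is as good as the best outcome of deviating \citep{Li17}. We study how the welfare of OSP mechanisms depends on the money that the designer can spend. We bound this welfare by the revenue of an ascending-price auction plus a small fraction of the deficit, and use the bound to find the optimal approximation ratio for every budget.

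The binary allocation problem is the following. There are $n$ agents, each with a private value for being served, and a public downward-closed family of the sets that can be served together. The \emph{welfare} of a mechanism is the total value of the agents it serves. The Vickrey--Clarke--Groves mechanism maximizes welfare. It is also \emph{individually rational} (IR), meaning that a truthful agent never ends with negative utility, and it never runs a deficit. In general, however, it is not OSP.

Clock auctions \citep{MS20} are the standard OSP alternative. They raise personal prices until the agents who remain can be served. Their welfare was studied by \citet{DGR17}, \citet{CGS22} and \citet{FGGS22}, and \citet{AAA26} showed that the optimal ratio is $\Theta(\log n/\log\log n)$. The lower bound of \citet{AAA26} extends to all IR and OSP mechanisms that never pay an agent. \citet{Zha26} then showed that this restriction matters. A mechanism may offer agents a descending compensation for going unserved, and with such offers the optimal ratio drops to $\Theta(\log\log n/\log\log\log n)$.

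The two results concern the extremes of no payments and unlimited payments. The usual requirement on a mechanism, weak budget balance, lies between them: the mechanism may compensate losers, provided that it collects the money from winners. For such mechanisms the known upper and lower bounds are exponentially far apart. We close the gap, and do the same for every positive budget.

The \emph{subsidy} of a mechanism is the total amount that it pays to agents, its \emph{receipts} are the total amount that it collects, and its \emph{deficit} is the subsidy minus the receipts. Let $\OPT(v)$ be the optimal welfare at the value profile $v$. Define
\[
g(x)=\frac{\ln(x+16)}{\ln\ln(x+16)},
\]
where the shift only serves to make $g$ positive and increasing for $x\ge0$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold for all $n$ and all $\sigma\ge0$, with $m=\frac{n}{1+\sigma}+\ln n$.
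\begin{enumerate}
\item Every downward-closed environment with $n$ agents has a prior-free randomized IR and OSP mechanism whose expected welfare at each profile $v$ is at least $\OPT(v)/(C\,g(m))$, and whose subsidy never exceeds $\sigma\OPT(v)$.
\item There is a downward-closed environment with $n$ IID agents in which every randomized IR and OSP mechanism with expected deficit at most $\sigma\,\E[\OPT]$ has expected welfare at most $C\,\E[\OPT]/g(m)$, even if it knows the prior.
\end{enumerate}
\end{theorem}

In particular, a designer who is willing to lose $n^{0.99}$ times the optimal welfare improves on the worst-case guarantee of clock auctions by at most a constant factor. To match the ratio of \citet{Zha26} up to a constant, a budget of $\sigma=n/(\log n)^{O(1)}$ is necessary and sufficient. \Cref{tab:summary} lists these and other cases.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.5}
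\begin{tabular}{c c c}
\hline
Budget & Prior bounds & Our bounds\\
\hline
No payments to agents & $\Theta\big(\frac{\log n}{\log\log n}\big)$\textsuperscript{*} & \\
No deficit ($\sigma=0$) &
$\Omega\big(\frac{\log\log n}{\log\log\log n}\big)$\textsuperscript{$\dagger$}, $O\big(\frac{\log n}{\log\log n}\big)$\textsuperscript{*} &
$\Theta\big(\frac{\log n}{\log\log n}\big)$\\
$\sigma=n^{1-\Omega(1)}$ & as for $\sigma=0$ & $\Theta\big(\frac{\log n}{\log\log n}\big)$\\
$\sigma=n/2^{\sqrt{\log n}}$ & as for $\sigma=0$ & $\Theta\big(\frac{\sqrt{\log n}}{\log\log n}\big)$\\
$\sigma=n/(\log n)^{\Theta(1)}$ & as for $\sigma=0$ & $\Theta\big(\frac{\log\log n}{\log\log\log n}\big)$\\
Unlimited & $\Theta\big(\frac{\log\log n}{\log\log\log n}\big)$\textsuperscript{$\dagger$} & \\
\hline
\end{tabular}
\caption{Welfare approximation by IR and OSP mechanisms with deficit at most $\sigma$ times the optimal welfare. Prior work: \textsuperscript{*}~\citealp{AAA26}; \textsuperscript{$\dagger$}~\citealp{Zha26}.}
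\label{tab:summary}
\end{table}

The lower bound has two steps. The first is a reduction that holds under any downward-closed constraint. We show that an OSP mechanism treats each agent as a clock auction would until a certain point in the game. From that point on, it owes the agent the utility of buying at the current clock price. The mechanism can exploit what it learns afterwards only by paying the agents whom it turns away, and any such payment is also available to an agent with value zero. Suppose each value is positive with probability at most $\epsilon$. Then at most an $\epsilon$ fraction of the subsidy reaches agents with positive values, and for suitable priors we obtain
\[
\text{welfare}\ \le\ 7\times\text{optimal clock revenue}\ +\ 4\epsilon\times\text{deficit}.
\]
The structure behind this step is related to the personal-clock characterization of \citet{Li17} and the two-way greedy characterization of \citet{FPV21}. \citet{AAA26} simulate OSP mechanisms by clock auctions with resampled values when no agent is paid. We use the same device, and the new part of the reduction is the accounting for payments of either sign.

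The second step bounds clock revenue in an environment where $\epsilon$ can be arbitrarily small. We add agents of value zero to the random tree construction of \citet{AAA26}. The tree, the credits and the exceptional nodes in our analysis are theirs, and bounding a few tracked nodes by a tail inequality follows \citet{Zha26}. Since we need the bound uniformly in $\epsilon$, we give a complete proof.

The upper bound combines the mechanisms of \citet{AAA26} and \citet{Zha26} as black boxes. The high values in an optimal set are few, which makes them easy for a clock auction. The remaining values are small, which makes them cheap to compensate.

The reduction also applies to revenue. For independent priors with finite support, no IR and OSP mechanism earns more than the best clock auction, whatever it pays to losers. It follows that obvious strategyproofness costs a factor $\Theta(\log n/\log\log n)$ of the optimal revenue in the worst case.

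\textbf{Paper Organization.}
\Cref{sec:model} gives the model and the results that we cite. \Cref{sec:reduction} carries out the first step of the lower bound, for one agent in \Cref{sec:single} and for all agents in \Cref{sec:multi}. The second step is in \Cref{sec:hard}. We prove the upper bound in \Cref{sec:upper} and treat revenue in \Cref{sec:revenue}.

\section{Obviously Strategyproof Mechanisms and Clock Auctions}\label{sec:model}

Agent $i\in[n]$ has a value $v_i$ in a domain $D_i\subseteq[0,\infty)$. The family $\feas$ of feasible sets is downward-closed, and $\OPT(v)=\max_{S\in\feas}\sum_{i\in S}v_i$. A deterministic mechanism chooses a feasible set with indicator vector $x(v)$, and payments $p_i(v)\in\mathbb{R}$. The utility of agent $i$ is $v_ix_i(v)-p_i(v)$, and the mechanism is IR if this is non-negative for all $i$ and $v$. We write $s_i(v)=\max\{-p_i(v),0\}$ for the subsidy to agent $i$.

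\begin{definition}[\citealp{Li17,Mac20}; OSP Mechanisms]\label{def:osp}
An implementation tree associates with each node $w$ a nonempty set of profiles $D(w)=\prod_iD_i(w)$, equal to $\prod_iD_i$ at the root. An internal node $w$ belongs to one agent $i$. Its children partition $D_i(w)$ into at least two parts and leave the other coordinates unchanged. Every profile reaches a leaf, and $(x,p)$ is constant on each leaf. Two profiles are \emph{separated} at $w$ if they lie in different children of $w$. The mechanism is OSP if
\begin{equation}\label{eq:osp}
v_i\,x_i(v)-p_i(v)\ \ge\ v_i\,x_i(v')-p_i(v')
\end{equation}
whenever $v$ and $v'$ are separated at a node of agent $i$. A randomized IR and OSP mechanism is a distribution over deterministic ones.
\end{definition}

Other extensive forms reduce to this one by fixing the moves of chance and applying the revelation principle of \citet{Mac20}. An OSP mechanism remains OSP on smaller domains, after deleting empty nodes and contracting nodes with one child. In lower bounds we may therefore take $D_i$ to be the support of the prior.

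Adding \eqref{eq:osp} to the same inequality with $v$ and $v'$ exchanged gives
\begin{equation}\label{eq:mono}
(v_i-v_i')\,\big(x_i(v)-x_i(v')\big)\ \ge\ 0 .
\end{equation}
Two profiles that differ only in coordinate $i$ either share a leaf or are separated at a node of $i$. Hence \eqref{eq:osp} and \eqref{eq:mono} hold for all such pairs.

\begin{definition}[\citealp{MS20}; Clock Auctions]
A clock auction keeps a non-decreasing price for each agent and raises the prices adaptively, possibly at random. An agent drops out permanently when its price exceeds its value. At the end, the auction serves a feasible subset of the remaining agents at their current prices. All other agents pay nothing.
\end{definition}

Clock auctions are IR and OSP, and their subsidy is zero. When $D_i$ is finite, let $t^+$ be the element of $D_i$ that follows $t$, with $t^+=\infty$ for the largest element. A clock auction is \emph{stepwise} if each price starts at $\min D_i$ and each move raises one price from some $t$ to $t^+$. Given $\feas$ and independent priors with finite supports, let $\CL$ be the largest expected revenue of a stepwise clock auction.

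We use the following two results without proof.

\begin{theorem}[\citealp{AAA26}]\label{thm:clock}
For every downward-closed family with at most $k$ maximal sets, there is a prior-free randomized clock auction whose expected welfare at every profile $v$ is $\Omega(\OPT(v)/g(\ln k))$.
\end{theorem}

\begin{theorem}[\citealp{Zha26}]\label{thm:zhang}
Allow payments of either sign and any size.
\begin{enumerate}
\item For every downward-closed family on $n$ agents, there is a prior-free randomized OSP mechanism whose expected welfare at every profile $v\in[0,\infty)^n$ is $\Omega(\OPT(v)/g(\ln n))$.
\item There is a downward-closed environment with $n$ IID agents in which every OSP mechanism has expected welfare $O(\E[\OPT]/g(\ln n))$.
\end{enumerate}
\end{theorem}

\section{Welfare versus Clock Revenue}\label{sec:reduction}

Throughout this section the values are independent, and $D_i$ is the finite support of $v_i$. Call the prior of agent $i$ \emph{$\epsilon$-sparse} if $0\in D_i$, $\Pr[v_i>0]\le\epsilon$, and every $t\in D_i$ other than the largest satisfies
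\[
t^+\ge2t\qquad\text{and}\qquad\E[v_i\mid v_i>t]\le2t^+ .
\]

\begin{theorem}\label{thm:reduction}
The expected receipts of any IR and OSP mechanism are at most $\CL$. If all priors are $\epsilon$-sparse, then moreover
\[
\E[\textup{welfare}]\ \le\ (3+4\epsilon)\CL+4\epsilon\,\E[\textup{deficit}].
\]
\end{theorem}

Both claims are preserved by averaging, so we fix a deterministic mechanism. In \Cref{sec:single} we split the welfare of one agent into two price terms and a subsidy term. In \Cref{sec:multi} we show that each price term, summed over the agents, is the revenue of a clock auction.

\subsection{The Welfare of a Single Agent}\label{sec:single}

The \emph{floor} of agent $i$ at a node $w$ is the lowest value with which it can still be served,
\[
\lambda_i(w)=\min\{v_i: v\in D(w),\ x_i(v)=1\},
\]
where $\min\emptyset=\infty$. Floors do not decrease along a path. A node of agent $i$ is a \emph{fork} for $i$ if at least two of its children contain a profile at which $i$ is served. The \emph{stopping node} of $i$ on a path is the first fork for $i$, or the leaf if there is no such fork. We write $\lambda_i$ for the floor at the stopping node on the path of $v$. Thus $\lambda_i$ is a random variable, and $x_i=1$ implies $v_i\ge\lambda_i$. We use the convention $0\cdot\infty=0$.

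\begin{lemma}\label{lem:structure}
Let $w$ be a node such that no proper ancestor of $w$ is a fork for $i$, and suppose that $\lambda=\lambda_i(w)$ is finite.
\begin{enumerate}
\item $D_i(w)$ contains every $t\in D_i$ with $t\ge\lambda$.
\item If $w$ is a stopping node of $i$, then $v_ix_i(v)-p_i(v)\ge v_i-\lambda$ for every $v\in D(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $a\in D(w)$ with $a_i=\lambda$ and $x_i(a)=1$. By IR, $p_i(a)\le\lambda$.

For the first claim, let $t>\lambda$. By \eqref{eq:mono}, agent $i$ is served at $(t,a_{-i})$. If $t\notin D_i(w)$, then $(t,a_{-i})$ and $a$ are separated at a node of $i$ above $w$. That node is a fork, contrary to the assumption.

The second claim is immediate if $w$ is a leaf, as every profile in $D(w)$ then has the outcome of $a$. If $w$ is a fork, choose a profile $b$ that serves $i$ and is separated from $a$ at $w$. By \eqref{eq:osp}, $p_i(b)\le p_i(a)\le\lambda$. Every $v\in D(w)$ is separated at $w$ from $a$ or from $b$, and \eqref{eq:osp} for that pair gives the claim.
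\end{proof}

So a winner pays at most $\lambda_i$, and a loser is paid at least $v_i-\lambda_i$.

\begin{lemma}\label{lem:single}
If the prior of agent $i$ is $\epsilon$-sparse, then
\[
\E[v_ix_i]\ \le\ \E[\lambda_ix_i]+2\,\E\big[\lambda_i^+x_i\ind{v_i>\lambda_i}\big]+4\epsilon\,\E[s_i].
\]
\end{lemma}

\begin{proof}
At every profile, $v_ix_i\le\lambda_ix_i+v_i\ind{v_i>\lambda_i}$. The sets $D(w)$, over the stopping nodes $w$ of $i$, partition the profiles. By the first claim of \Cref{lem:structure}, the part of $D(w)$ where $v_i>\lambda_i(w)$ is the product set
\[
\{t\in D_i:t>\lambda_i(w)\}\times\prod\nolimits_{j\ne i}D_j(w).
\]
If this set is nonempty, then by independence and sparsity the conditional mean of $v_i$ on it is at most $2\lambda_i(w)^+$. Therefore
\[
\E\big[v_i\ind{v_i>\lambda_i}\big]\le2\,\E\big[\lambda_i^+\ind{v_i>\lambda_i}\big].
\]
If $v_i>\lambda_i$ and $x_i=0$, then $v_i>0$, and the second claim of \Cref{lem:structure} gives $s_i\ge\lambda_i^+-\lambda_i\ge\lambda_i^+/2$. Hence
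\[
\E\big[\lambda_i^+\ind{v_i>\lambda_i}\big]\le\E\big[\lambda_i^+x_i\ind{v_i>\lambda_i}\big]+2\,\E\big[s_i\ind{v_i>0}\big].
\]

It remains to show that $\E[s_i\ind{v_i>0}]\le\epsilon\,\E[s_i]$. Applying \eqref{eq:osp} to an agent of value zero gives $s_i(0,v_{-i})\ge s_i(v)$ for all $v$. By independence, $\E[s_i\mid v_i>0]\le\E[s_i\mid v_i=0]$, and so $\E[s_i\mid v_i>0]\le\E[s_i]$. Multiplying by $\Pr[v_i>0]\le\epsilon$ completes the proof.
\end{proof}

\subsection{Simulation by Multi-Agent Clocks}\label{sec:multi}

\begin{lemma}\label{lem:simulation}
Each of $\sum_i\E[\lambda_ix_i]$ and $\sum_i\E[\lambda_i^+x_i\ind{v_i>\lambda_i}]$ is at most $\CL$.
\end{lemma}

\begin{proof}
We first give stepwise clock auctions an extra operation. To \emph{release} an agent is to learn its value and never raise its price again. This does not increase the optimal revenue. The value of an agent who has dropped out is already known, since it is the last price that the agent accepted. For a remaining agent, note that each observation of the auction concerns a single value. Given the history, the values are thus still independent, and the agent's value follows its prior conditioned on being at least its price. An ordinary auction can use a fresh draw from this distribution in place of the true value. The agent is never queried again, so the distribution of the final prices and winners is unchanged.

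We now describe an auction that follows the path of $v$ in the implementation tree. On reaching a node $w$, it does the following for each unreleased agent $i$.
\begin{enumerate}
\item Raise the price of $i$ step by step to $\lambda_i(w)$, stopping if $i$ drops out.
\item Release $i$ if it has dropped out or if $w$ is its stopping node.
\end{enumerate}
Suppose $w$ is an internal node of agent $i$. If $i$ has been released, the auction knows which child contains $v$. Otherwise $v_i\ge\lambda_i(w)$, and neither $w$ nor any of its ancestors is a fork for $i$. Exactly one child $w'$ then contains profiles that serve $i$, so $\lambda_i(w')=\lambda_i(w)$. By \Cref{lem:structure}, $v_i\in D_i(w')$, and the auction moves to $w'$.

At the leaf, the auction serves those winners of the mechanism who remain. This set is feasible. Every winner has $v_i\ge\lambda_i$, so every winner remains, at price $\lambda_i$. The revenue is $\sum_i\lambda_ix_i$.

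For the second sum, raise the price of a remaining agent by one more step just before releasing it at its stopping node. The auction follows the same path. The winners who remain are now those with $v_i>\lambda_i$, and each pays $\lambda_i^+$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:reduction}]
Losers make no positive payment by IR, and winners pay at most $\lambda_i$. By \Cref{lem:simulation}, the expected receipts are at most $\CL$. Consequently $\sum_i\E[s_i]\le\CL+\E[\text{deficit}]$. Summing \Cref{lem:single} over the agents and applying \Cref{lem:simulation} gives
\[
\E[\text{welfare}]\le3\CL+4\epsilon\,\big(\CL+\E[\text{deficit}]\big).\qedhere
\]
\end{proof}

\section{The Sparse IID Environment}\label{sec:hard}

In this section we construct an environment with sparse priors in which clock revenue is far below the optimal welfare. For an even integer $L$, let
\[
M=L^3,\qquad B=L^4,\qquad\rho=\frac1{2M},\qquad N=B\rho^{-L}.
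\]
Note that $\ln N=(3+o(1))L\ln L$. We assume throughout that $L$ exceeds a sufficiently large absolute constant.

\begin{theorem}\label{thm:hard}
For every $n>N$, there is a downward-closed environment with $n$ IID agents and $(N/n)$-sparse priors in which $\E[\OPT]\ge LB/4$ and $\CL\le10B$.
\end{theorem}

Let $y_j=M^{-j}$ for $0\le j\le L$. Each agent is \emph{present} with probability $\epsilon=N/n$, and otherwise has value zero. A present agent has a value in $\{y_0,\dots,y_L\}$, which is at least $y_j$ with probability $\rho^{L-j}$. Since $M\rho=1/2$,
\begin{equation}\label{eq:tail}
\E\big[v_i\ind{v_i\ge y_j}\big]\le\sum_{k=0}^{j}y_k\Pr[v_i\ge y_k]\le2y_j\Pr[v_i\ge y_j].
\end{equation}
Thus the prior is $\epsilon$-sparse.

The feasibility constraint is drawn independently of the values. Take a rooted tree of depth $L$ in which each node at depth $r<L$ has $4^{BM^r}$ children. For each agent $i$ and non-root node $u$, toss a fair coin $\xi_{i,u}\in\{0,1\}$. The root holds the set $[n]$, and a child $u$ of a node $w$ holds $S_u=\{i\in S_w:\xi_{i,u}=1\}$. A set is feasible if it is contained in $S_u$ for some leaf $u$. In this section, nodes always refer to this tree. The number of nodes at depth $r+1$ is at most $16^{BM^r}$.

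The optimum can find a leaf in which each of the $L+1$ positive values contributes $B/2$. We defer the proof to \Cref{app:opt}.

\begin{lemma}\label{lem:opt}
With probability at least $7/8$ over the coins and the values, $\OPT(v)\ge LB/2$.
\end{lemma}

To bound $\CL$, we reveal the set $P$ of present agents and start their prices at $y_L$. This can only help the auction. Fix a set $P$ with $|P|\le2N$. A \emph{state} is a vector $J\in\{0,\dots,L,\infty\}^P$, where $J_i=j$ means that agent $i$ remains at price $y_j$, and $J_i=\infty$ means that it has dropped out. Initially $J_i=L$ for all $i$. A move picks an agent with $1\le J_i\le L$. Given the history, it lowers $J_i$ by one with probability $\rho$, and otherwise sets $J_i=\infty$. We ignore raises beyond $y_0$, which reveal nothing. There are at most $2NL$ moves.

Following \citet{AAA26}, define the \emph{credit} of an agent at depth $r$, and the \emph{account} of a node $u$ at depth $r$, by
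\[
c_r(j)=\begin{cases}y_j&\text{if }j\le r,\\ y_r\,\rho^{\,j-r}&\text{if }r<j\le L,\\ 0&\text{if }j=\infty,\end{cases}
\qquad\qquad
A_u(J)=\sum_{i\in S_u\cap P}c_r(J_i).
\]
At depth $L$ credits equal prices, so the revenue is at most the final account of some leaf. The account of the root starts at $|P|\rho^L\le2B$. Let
\[
\delta=\frac{B}{3L}\ge1,\qquad\alpha_r=3B+3r\delta\le4B .
\]
We will show that accounts at depth $r$ are unlikely ever to exceed $\alpha_r$.

A node $u$ at depth $r+1$ with parent $w$ is \emph{exceptional} at a state $J$ if $A_w(J)\le\alpha_r$ and $A_u(J)>\alpha_r+\delta$. The coins are \emph{good} for $P$ if no node is exceptional at the initial state, and at every state fewer than $2N$ nodes of each depth are exceptional.

\begin{lemma}\label{lem:good}
The coins are good for $P$ with probability at least $1-e^{-B/2}$.
\end{lemma}

\begin{proof}
Fix a state $J$, a depth $r<L$, and the coins down to depth $r$. Let $w$ be a node at depth $r$ with $A_w(J)\le\alpha_r$, and let $u$ be a child of $w$. For $j\le r$ we have $c_{r+1}(j)=c_r(j)$. For $r<j\le L$ we have $c_{r+1}(j)=2c_r(j)\le y_{r+1}$. Therefore
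\[
A_u(J)-A_w(J)\ \le\sum_{i\in S_w\cap P:\ r<J_i\le L}c_r(J_i)\,(2\xi_{i,u}-1).
\]
The squares of the coefficients sum to at most $(y_{r+1}/2)\cdot4B$. By Hoeffding's inequality, $u$ is exceptional with probability at most
\[
\exp\Big(-\frac{\delta^2M^{r+1}}{4B}\Big)=\exp\Big(-\frac{LBM^r}{36}\Big).
\]
Over the at most $16^{BM^r}$ nodes at depth $r+1$, these probabilities sum to at most $e^{-B}$. The events are independent given the fixed coins, so $2N$ or more of them occur with probability at most $e^{-2NB}$. There are $L$ depths and at most $(L+2)^{2N}$ states. The coins thus fail to be good with probability at most
\[
Le^{-B}+L(L+2)^{2N}e^{-2NB}\le e^{-B/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:drift}
Fix the coins, a node $u$ and a number $\beta\le4B$. Given any history of the auction at which $A_u\le\beta-\delta$, the probability that $A_u$ later exceeds $\beta$ is at most $e^{-L^2/144}$.
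\end{lemma}

\begin{proof}
Let $r$ be the depth of $u$, let $\theta=1/(24L)$, and define
\[
Z=\prod_{i\in S_u\cap P}\big(1+\theta\,c_r(J_i)\big).
\]
We have $\rho\,c_r(j-1)=c_r(j)$ for $r<j\le L$, and $\rho\,c_r(j-1)=c_r(j)/2$ for $1\le j\le r$. A move changes at most one factor, so $Z$ is a non-negative supermartingale. Credits lie in $[0,1]$, which gives
\[
\exp\big(\theta(1-\theta)A_u\big)\le Z\le\exp(\theta A_u).
\]
By the maximal inequality for non-negative supermartingales, the probability in question is at most
\[
\exp\big(\theta(\beta-\delta)-\theta(1-\theta)\beta\big)=\exp\big(-\theta(\delta-\theta\beta)\big)\le\exp(-\theta\delta/2)=e^{-L^2/144},
\]
where we used $\theta\beta\le B/(6L)=\delta/2$.
\end{proof}

There are far too many nodes for a union bound over \Cref{lem:drift}. Good coins let us restrict the union bound to nodes that become exceptional.

\begin{lemma}\label{lem:revenue}
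If the coins are good for $P$, then every stepwise clock auction has expected revenue at most $4B+1$ given $P$.
\end{lemma}

\begin{proof}
We \emph{watch} the root from the start. After each move, we begin to watch every node that is exceptional at the current state and has account at most $\alpha_r-\delta$, where $r$ is its depth. These nodes are determined by the history, and there are at most $2NL$ of them for each of at most $2NL$ moves. The root starts below $\alpha_0-\delta$. By \Cref{lem:drift}, the probability that some node exceeds the bound $\alpha_r$ for its depth while being watched is at most
\[
\eta=(1+4N^2L^2)\,e^{-L^2/144}.
\]

Suppose that this does not happen. We show by induction on $r$ that no account at depth $r$ ever exceeds $\alpha_r$. This holds for the root. Let $u$ be at depth $r+1$, and suppose that its account exceeds $\alpha_r+\delta$ at some time. At the first such time $u$ is exceptional, by the inductive hypothesis for its parent. The coins are good, so at least one move has been made. A move raises an account by at most $1\le\delta$, so at this time
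\[
A_u\le\alpha_r+2\delta=\alpha_{r+1}-\delta .
\]
Thus $u$ is watched from then on, and its account never exceeds $\alpha_{r+1}$.

The revenue is therefore at most $\alpha_L=4B$ with probability at least $1-\eta$, and it is always at most $2N$. Since $\ln N=O(L\ln L)$, we have $2N\eta\le1$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:hard}]
The set $P$ is independent of the coins, and the revenue never exceeds $|P|$. The size of $P$ is binomial with mean $N$, so the Chernoff bound gives $\Pr[|P|\ge k]\le e^{-k/6}$ for $k\ge2N$. By \Cref{lem:good,lem:revenue}, the expectation of $\CL$ over the coins is at most
\[
(4B+1)+2Ne^{-B/2}+\sum_{k>2N}ke^{-k/6}\ \le\ 5B .
\]
By Markov's inequality, $\CL>10B$ with probability at most $1/2$. By \Cref{lem:opt} and Markov's inequality, the coins satisfy $\Pr_v[\OPT(v)<LB/2]>1/2$ with probability at most $1/4$. Any outcome of the coins that avoids both events gives the required environment.
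\end{proof}

\begin{proof}[Proof of \Cref{thm:main}, part 2]
We have $g(m)=O\big(\max\{g(\frac n{1+\sigma}),\,g(\ln n)\}\big)$. If the second term is the larger, the claim follows from the second part of \Cref{thm:zhang}. It remains to prove a lower bound of $\Omega(g(\frac n{1+\sigma}))$, for which we may assume that $\frac n{1+\sigma}$ exceeds a large constant.

Let $L$ be the largest even integer for which $LN\le\frac n{1+\sigma}$. Then $L=\Theta(g(\frac n{1+\sigma}))$, and $\epsilon=N/n$ satisfies $\epsilon\sigma\le1/L$. Apply \Cref{thm:reduction} in the environment of \Cref{thm:hard}. A mechanism with expected deficit at most $\sigma\,\E[\OPT]$ has
\[
\E[\text{welfare}]\ \le\ 70B+\frac4L\,\E[\OPT]\ \le\ \frac{284}{L}\,\E[\OPT].\qedhere
\]
\end{proof}

\begin{remark}
The environment has at most $k=16^{BM^{L-1}}$ maximal sets whatever the value of $n$, and $L=\Theta(g(\ln k))$. Hence no budget $\sigma$ that depends only on $k$ improves asymptotically on the ratio in \Cref{thm:clock}.
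\end{remark}

\section{Mechanisms with a Bounded Subsidy}\label{sec:upper}

We now prove the first part of \Cref{thm:main}. We begin by showing that capping the values also caps the subsidy that an OSP mechanism needs. Let $v\wedge c$ be the profile with coordinates $\min\{v_i,c\}$.

\begin{lemma}\label{lem:cap}
Let $(x,p)$ be a deterministic OSP mechanism on $[0,\infty)^n$, and let $c>0$. There is an IR and OSP mechanism on $[0,\infty)^n$ with allocation rule $v\mapsto x(v\wedge c)$ that pays each agent at most $2c$.
\end{lemma}

\begin{proof}
Restrict the mechanism to $[0,c]^n$. For an agent $i$ and a profile $v$, let $w$ be the first node of $i$ on the path of $v$, or the leaf if there is none. Define
\[
\tilde p_i(v)=p_i(v)+\inf_{v'\in D(w)}\big(v_i'\,x_i(v')-p_i(v')\big).
\]
By \eqref{eq:osp}, the payments of $i$ at two profiles separated at $w$ differ by at most $c$. If $w$ is internal, any two profiles in $D(w)$ are either separated at $w$ or both separated there from a third. So $p_i$ varies by at most $2c$ on $D(w)$, and it is constant if $w$ is a leaf. It follows that the infimum is finite and that $\tilde p_i(v)\ge-2c$. The new payments are IR by construction. Two profiles separated at a node of $i$ have the same $w$, so \eqref{eq:osp} is preserved.

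Now let each value above $c$ follow the path of $c$. This preserves IR. To check \eqref{eq:osp}, let $v$ and $v'$ be separated at a node of $i$, with $v_i>c$. Then $v_i'<c$, and \eqref{eq:mono} gives $x_i(v\wedge c)\ge x_i(v'\wedge c)$. Inequality \eqref{eq:osp} for the value $c$ therefore implies it for the larger value $v_i$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}, part 1]
If $\sigma<1$, then $m\ge n/2$, and the clock auction of \Cref{thm:clock} with $k=2^n$ suffices. Assume $\sigma\ge1$ and let $h=16\lceil n/\sigma\rceil=O(m+1)$. Run each of the following with probability $1/2$.
\begin{enumerate}
\item High values: run the clock auction of \Cref{thm:clock} for the family $\{S\in\feas:|S|\le h\}$.
\item Low values: put each agent in a sample $R$ independently with probability $1/2$. Sampled agents report their values, are not served, and pay nothing. Let $W$ be the optimal welfare of the agents in $R$, and let $c=\sigma W/(2n)$. If $c=0$, serve nobody. Otherwise draw a mechanism from the first part of \Cref{thm:zhang} for the agents outside $R$, and run its capped version from \Cref{lem:cap}.
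\end{enumerate}
Sampled agents have utility zero whatever they report, and no other agent affects $c$. The mechanism is therefore IR and OSP. Its subsidy is at most $2cn=\sigma W\le\sigma\OPT(v)$.

Fix a profile $v$ with $\OPT(v)>0$ and an optimal set. Let $T$ be what is left of this set after removing its $h$ members of highest value, and let $V$ be the total value of $T$.

Suppose $V\le\OPT(v)/2$. Then the family in the first branch contains a set of value at least $\OPT(v)/2$. It has at most $k=(n+1)^h$ maximal sets, and $\ln k=O((m+1)^2)$. Thus $g(\ln k)=O(g(m))$, and the first branch has expected welfare $\Omega(\OPT(v)/g(m))$.

Suppose instead that $V>\OPT(v)/2$. Every value in $T$ is at most $\OPT(v)/h\le2V/h$. The total value of $T\cap R$ thus has mean $V/2$ and variance at most $V^2/(2h)$. By Chebyshev's inequality, with probability at least $1-8/h\ge1/2$, both $T\cap R$ and $T\setminus R$ have value at least $V/4\ge\OPT(v)/8$. In that event
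\[
c\ \ge\ \frac{\sigma\OPT(v)}{16n}\ \ge\ \frac{\OPT(v)}{h},
\]
so the cap changes no value in $T$. The capped values outside $R$ then have optimal welfare at least $\OPT(v)/8$. The second branch has expected welfare $\Omega(\OPT(v)/g(\ln n))$, and $\ln n\le m$.
\end{proof}

\begin{remark}
The lower bound needs individual rationality to hold ex post. For independent priors with finite supports, take the mechanism of \Cref{thm:zhang}, cap it at the largest possible value, and charge agent $i$ the fixed entry fee $-\E[p_i(0,v_{-i})]$. The result is OSP. Every agent can imitate the value zero, so its expected utility given its own value is non-negative. Since $p_i(v)\ge p_i(0,v_{-i})$, there is no expected deficit. The ratio is still $O(g(\ln n))$.
\end{remark}

\section{Revenue Corollaries from Clock Auctions}\label{sec:revenue}

The revenue of a mechanism is its receipts minus its subsidy. One might hope that compensating losers would pay for itself through a better choice of winners. The first claim of \Cref{thm:reduction} rules this out, since stepwise clock auctions are themselves IR and OSP.

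\begin{corollary}\label{cor:revenue}
In every downward-closed environment with independent priors of finite support, the optimal expected revenue of an IR and OSP mechanism equals $\CL$.
\end{corollary}

We can now compare OSP mechanisms with the revenue-optimal strategyproof IR auction.

\begin{corollary}
Over downward-closed environments with $n$ agents and independent priors of finite support, the worst-case ratio between the optimal revenue and the optimal revenue of an IR and OSP mechanism is $\Theta(\log n/\log\log n)$.
\end{corollary}

\begin{proof}
For the lower bound, use \Cref{thm:hard} with the largest even $L$ such that $N<n$. Maximize welfare among the agents of positive value, breaking ties in a fixed order, and charge each winner the lowest value in the support with which it would win. This mechanism is strategyproof and IR. By \eqref{eq:tail}, its expected revenue is at least $\E[\OPT]/2\ge LB/8$. By \Cref{cor:revenue}, IR and OSP mechanisms earn at most $10B$.

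For the upper bound, we use the theorem of \citet{Mye81}, in the form given by \citet{Elk07} for finite supports. There are non-decreasing ironed virtual values $\bar\varphi_i$ such that the optimal revenue is $\E[\max_{S\in\feas}\sum_{i\in S}\bar\varphi_i(v_i)]$. Further, a monotone allocation rule that depends only on the ironed virtual values, and charges each winner its lowest winning value, has expected revenue $\E[\sum_i\bar\varphi_i(v_i)x_i]$.

We apply the virtual-pricing transformation of clock auctions \citep[see][]{GH25}. First remove the agents with $\bar\varphi_i(v_i)<0$ by raising their prices. Then run the auction of \Cref{thm:clock} on the ironed virtual values, replacing each price $q$ by the least $t\in D_i$ with $\bar\varphi_i(t)\ge q$, or by $\infty$ if there is none. This is a clock auction with an allocation rule and payments of the kind just described. As $k\le2^n$, its revenue is an $\Omega(1/g(n))$ fraction of the optimum.
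\end{proof}

\section{Conclusion}

We have determined, up to a constant factor, the welfare ratio of IR and OSP mechanisms for every budget. In the worst case, a mechanism that breaks even does no better asymptotically than a clock auction. Two questions remain.

\textbf{Restricted Priors:} The lower bound for a budget $\sigma$ uses values that are positive with probability below $1/(1+\sigma)$, so that almost all of the subsidy goes to agents who have no use for the service. We do not know how much subsidy is needed when, for example, every value in the support has probability at least $1/(\log n)^{O(1)}$.

\textbf{Correlated Priors:} \Cref{thm:main} covers correlated priors, because its upper bound is prior-free. \Cref{cor:revenue} does not, because the resampling in \Cref{lem:simulation} needs independence. With correlated values, what a mechanism learns from a winner can inform the prices of the other agents. It is open how much revenue this adds over clock auctions.

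\appendix

\section{The Optimal Welfare in the Sparse Environment}\label{app:opt}

\begin{proof}[Proof of \Cref{lem:opt}]
Let $n_r$ be the number of agents with value $y_r$. It is binomial with mean at least $(1-\rho)N\rho^{L-r}=(1-\rho)B(2M)^r$. By the Chernoff bound, $n_r\ge\frac34B(2M)^r$ for all $r$, except with probability $(L+1)e^{-\Omega(B)}$. Fix values for which this holds.

We build a path $u_0,\dots,u_L$ from the root and collect agents along it. At $u_r$, collect the first $BM^r/2$ agents of value $y_r$ in $S_{u_r}$, or all of them if there are fewer. At most $BM^r$ agents have now been collected in total. If $r<L$, let $u_{r+1}$ be the first child of $u_r$ whose coins equal $1$ for every collected agent, or the first child if there is no such child.

The coins of the children of $u_r$ play no role in choosing $u_r$ or the agents collected so far. So a suitable child fails to exist with probability at most
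\[
\big(1-2^{-BM^r}\big)^{4^{BM^r}}\le\exp(-2^B).
\]
The node $u_r$ is determined by the coins of agents with values above $y_r$. The number of agents of value $y_r$ in $S_{u_r}$ is therefore binomial with parameters $n_r$ and $2^{-r}$. Its mean is at least $\frac34BM^r$, so it is below $BM^r/2$ with probability $e^{-\Omega(B)}$.

For large $L$, all these failure probabilities sum to at most $1/8$. If no failure occurs, every collected agent lies in $S_{u_L}$, and their total value is
\[
\sum_{r=0}^L\frac{BM^r}{2}\,y_r=\frac{(L+1)B}{2}.\qedhere
\]
\end{proof}

\end{document}
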